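\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\Oms}{\overline{\Omega}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\lams}{\overline{\lambda}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}^+}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\nn}{\vec{n}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ow}{\overline{w}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title[Simplicity of the principal Neumann eigenvalue]{Simplicity of the principal Neumann eigenvalue for singular fully nonlinear operators}
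\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the principal Neumann eigenvalue of singular or degenerate fully nonlinear elliptic operators, whose simplicity was left open by Patrizi. We prove that it is simple for every zero order coefficient outside countably many Lipschitz hypersurfaces, and that it can fail to be simple for smooth coefficients. For the model operators we determine exactly when exceptions occur. We also show that the Dirichlet problem for the normalized $q$-Laplacian, $q\ne2$, can have infinitely many solutions with a smooth right-hand side.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the uniqueness, up to a factor, of the positive viscosity solutions of
\begin{equation}\label{eig}
\begin{cases}
F(x,Du,D^2u)+b(x)\cdot Du|Du|^\al+(c(x)+\lambda)|u|^\al u=0&\text{in }\Om,\\
\langle Du,\nn(x)\rangle=0&\text{on }\partial\Om.
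\end{cases}
\end{equation}
Here $\Om\subset\R^N$ is a bounded $C^2$ domain with outer normal $\nn$, $\al>-1$, and $b,c$ are continuous on $\Oms$. The operator $F(x,p,X)$ is defined for $x\in\Oms$, $p\neq0$ and symmetric matrices $X$. It is homogeneous and elliptic:
\begin{itemize}
\item[(F1)] $F(x,tp,\mu X)=|t|^\al\mu F(x,p,X)$ for $t\ne0$, $\mu\ge0$;
\item[(F2)] $a|p|^\al\tr Y\le F(x,p,X+Y)-F(x,p,X)\le A|p|^\al\tr Y$ for $Y\ge0$, where $0<a\le A$.
\end{itemize}
Two H\"older conditions are added in Section 2. There are two model families. The first is $|p|^\al M(X)$, with $M$ uniformly elliptic and positively homogeneous, for instance a Pucci operator. The second is
\[
F_{\al,q}(p,X)=|p|^\al\Big(\tr X+(q-2)\frac{\langle Xp,p\rangle}{|p|^2}\Big),\qquad 1<q<\infty,
\]
which is the $q$-Laplacian when $\al=q-2$ and the normalized $q$-Laplacian when $\al=0$.

Following Berestycki, Nirenberg and Varadhan \cite{BNV} and Birindelli and Demengel \cite{BD1}, Patrizi \cite{P1} defined the principal eigenvalue $\lams=\lams(c)$ as the supremum of the $\lambda$ for which \eqref{eig} has a bounded positive supersolution. She proved that the maximum principle holds for $\lambda<\lams$, and that \eqref{eig} has a positive solution for $\lambda=\lams$. We call $\lams$ \emph{simple} if any two such positive eigenfunctions are proportional. In \cite{P2} she proved simplicity for uniformly elliptic operators which are Lipschitz continuous in the gradient, and pointed out that it remained open in the setting of \cite{P1}.

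For the Dirichlet condition, simplicity is known for operators of the first family when $\partial\Om$ is connected and $c+\lams>0$ \cite{BD3,BD4}, and for the normalized $q$-Laplacian when $\partial\Om$ is connected \cite{CFK}. These proofs use that the gradient of an eigenfunction does not vanish near the boundary, which is false in the Neumann case. For the $q$-Laplacian simplicity follows from Picone's identity \cite{AH}. It can fail for the infinity ground states \cite{HSY}, whose equation does not satisfy (F2).

We obtain the following results.

\emph{Simplicity is generic.} Under the hypotheses of \cite{P1} and no others, $\lams(c)$ is simple for all $c$ outside a countable union of Lipschitz hypersurfaces of $C(\Oms)$ (Theorem \ref{generic}). This strengthens the main theorem of \cite{P1}.

\emph{The exceptional set cannot be removed.} Let $N\ge2$. Simplicity fails for some $c\in C_c^\infty(\Om)$, in every domain and for every $b$, if $F=|p|^\al M(X)$ with $\al\ne0$, or if $F$ is quasilinear, $C^2$ in $p$ and not in divergence form (Theorem \ref{nonsimple}). It also fails for the $q$-Laplacian, $q\neq2$, whenever $b$ is smooth and is not a gradient (Theorem \ref{drift}).

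\emph{The model operators are classified.} For $N\ge2$ and smooth $b$, the eigenvalue of $|p|^\al M(X)$ is simple for all $c$ if and only if $\al=0$. The eigenvalue of $F_{\al,q}$ is simple for all $c$ if and only if $\al=q-2$ and either $q=2$ or $b$ is a gradient, that is, in the linear and the variational cases (Theorem \ref{class}).

\emph{The Dirichlet problem is not uniquely solvable.} Uniqueness for $F_{\al,q}(Du,D^2u)=f$ with $f$ changing sign has been an open question, see \cite[Remark 6.2]{MPZ}. A counterexample was known for the infinity Laplacian \cite{PSSW}. We show that uniqueness fails for every finite $q$ and every $\al\ne q-2$ (Theorem \ref{dirichlet}).

We do not classify all the operators satisfying (F1) and (F2). Our examples also do not address the Dirichlet eigenvalue with $c+\lams>0$, or right-hand sides of one sign.

The proof of generic simplicity adapts the idea of Zaj\'\i\v cek's theorem on monotone operators \cite{Z}. A generic uniqueness theorem of the same kind, for nonexpansive maps in finite dimension, is due to Hochart \cite{H}. The counterexamples rest on a subsolution and a supersolution which touch only at a point, or along a curve, where their gradients vanish. In Section 4.1 the supersolution is a perturbed test function in the sense of Evans \cite{E}.

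Section 2 contains the assumptions and the results we borrow. Generic simplicity is proved in Section 3. The counterexamples and the classification are in Section 4, and Section 5 treats the Dirichlet problem.

\section{Assumptions and definitions}

As in \cite{P1}, we assume throughout (F1), (F2) and, for some $\theta_1,\theta_2\in(\frac12,1]$,
\begin{itemize}
\item[(F3)] $|F(x,p,X)-F(y,p,X)|\le C|x-y|^{\theta_1}|p|^\al\|X\|$;
\item[(F4)] $|F(x,p+p_0,X)-F(x,p,X)|\le C|p|^{\al-\theta_2}|p_0|^{\theta_2}\|X\|$ for $|p_0|\le|p|/2$.
\end{itemize}
We put
\[
m=\al+1>0,\qquad \LL u=F(x,Du,D^2u)+b(x)\cdot Du|Du|^\al .
\]
If $\MM(Y)=A\tr Y^+-a\tr Y^-$ is the maximal Pucci operator, (F2) gives
\begin{equation}\label{pucci}
F(x,p,X+Y)\le F(x,p,X)+|p|^\al\MM(Y).
\end{equation}

\begin{de}\label{visc}
A function $u\in C(\Oms)$ is a \emph{subsolution} of the Neumann problem for $\LL u=g$ if:
\begin{itemize}
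\item[(i)] whenever $\varphi\in C^2$ and $u-\varphi$ has a local maximum at $x\in\Oms$ with $D\varphi(x)\ne0$, either $\LL\varphi(x)\ge g(x)$, or $x\in\partial\Om$ and $\langle D\varphi(x),\nn(x)\rangle\le0$;
\item[(ii)] $g(x)\le0$ whenever $u$ is constant near $x\in\Om$.
\end{itemize}
Supersolutions are defined symmetrically, and a solution is both. Zero order terms are regarded as part of $g$.
\end{de}

We denote by $(P_c)$ the Neumann problem for $\LL u+c|u|^\al u=0$. We use the following results of \cite{P1}, with the numbering of the arXiv version.
\begin{itemize}
\item[(K1)] For $\mu>0$ and $g\in C(\Oms)$, the Neumann problem for $\LL u-\mu|u|^\al u=g$ has a solution, and every subsolution lies below every supersolution (Theorem 5.1).
\item[(K2)] A solution of the Neumann problem for $\LL u=g$ has Lipschitz constant bounded in terms of $|u|_\infty$, $|g|_\infty$, $F$, $b$ and $\Om$ (Theorem 3.1).
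\item[(K3)] For $\lambda<\lams(c)$, subsolutions of $(P_{c+\lambda})$ are non-positive. For $\lambda=\lams(c)$ there is a positive solution. A non-negative solution of $(P_c)$ is zero or positive on $\Oms$ (Theorems 4.9 and 5.5, Proposition 4.2).
\end{itemize}

\begin{lem}\label{between}
If $0<\underline\phi\le\overline\phi$ are a subsolution and a supersolution of $(P_c)$, then $(P_c)$ has a solution between them, and $\lams(c)=0$.
\end{lem}

\begin{proof}
Fix $\mu>|c|_\infty$. Put $\phi_0=\underline\phi$, and let $\phi_{j+1}$ solve the Neumann problem for
\[
\LL\phi_{j+1}-\mu|\phi_{j+1}|^\al\phi_{j+1}=-(c+\mu)\phi_j^m .
\]
By (K1), $\phi_j\le\phi_{j+1}\le\overline\phi$. By (K2) the sequence converges uniformly to some $\phi$. Write the equations as $\LL\phi_j=g_j$, so that $g_j\to g=-c\phi^m$ uniformly. Condition (i) passes to the limit as usual.

To check (ii), suppose that $\phi$ is constant near $x_0\in\Om$ and $g(x_0)>0$. Fix $K>\max\{2,1+1/m\}$. For small $r$, large $j$ and all $z\in B_r(x_0)$, we have $g_j>g(x_0)/2>\LL(|\cdot-z|^K)$ in $B_{2r}(x_0)\setminus\{z\}$, and the maximum of $\phi_j-|\cdot-z|^K$ on $\overline B_{2r}(x_0)$ is interior. By (i) it is attained at $z$. Hence $|\phi_j(x)-\phi_j(z)|\le|x-z|^K$ for $x,z\in B_r(x_0)$, and $\phi_j$ is constant there. This contradicts $g_j>0$. The supersolution property is symmetric.

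Finally, $\lams(c)\ge0$ by definition, and (K3) excludes $\lams(c)>0$.
\end{proof}

We call a $C^2$ function $w$ \emph{tame} if $|Dw|^\al\|D^2w\|$, set equal to $0$ where $Dw=0$, is continuous. For tame $w$ and $\sigma\in\{0,1\}$, the function
\[
G_\sigma[w]=F(x,Dw,D^2w+\sigma Dw\otimes Dw)+b\cdot Dw|Dw|^\al,
\]
again set equal to $0$ where $Dw=0$, is continuous. It does not change when a constant is added to $w$, and
\[
G_0[w]=\LL w,\qquad G_1[w]=e^{-mw}\LL(e^w).
\]
Thus, if $w$ is constant near $\partial\Om$ and $G_1[w]\ge-c$, then $e^w$ is a subsolution of $(P_c)$. The same holds if $w$ is only locally the maximum of two tame functions with $G_1\ge-c$. The symmetric statements hold for supersolutions.

We fix $\vartheta\in C^\infty(\R)$ with $\vartheta=0$ on $(-\infty,0]$, $\vartheta=1$ on $[1,\infty)$, and $\vartheta'(t)=Ce^{-1/(t(1-t))}$ on $(0,1)$. Every positive power of $\vartheta'$ is smooth. In particular, $\vartheta\circ\tau$ is tame if $\tau$ is smooth and has no critical points.

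\section{The Maximum Principle and generic simplicity}

In this section $F$ and $b$ are fixed. A \emph{Lipschitz hypersurface in the direction} $h\in C(\Oms)\setminus\{0\}$ is a set $\{r+\Lambda(r)h:r\in Y\}$, where $Y$ is a closed hyperplane not containing $h$ and $\Lambda:Y\to\R$ is Lipschitz. Such a set is closed and meets every line parallel to $h$ exactly once.

\begin{thm}[Generic simplicity]\label{generic}
There are countably many Lipschitz hypersurfaces $\Sigma_j\subset C(\Oms)$, in polynomial directions $h_j$, such that $\lams(c)$ is simple for every $c\notin\bigcup_j\Sigma_j$. If $F$ is odd in $X$, they can be chosen so that, for such $c$, every solution of \eqref{eig} with $\lambda=\lams(c)$ is a multiple of the positive eigenfunction.
\end{thm}

The proof uses a localized form of the maximum principle of \cite{P1}. For continuous functions, the original form corresponds to the case where $c_2-c_1$ is a positive constant.

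\begin{lem}\label{local}
Let $u$ be a subsolution of $(P_{c_1})$ which is positive somewhere, and let $v>0$ be a supersolution of $(P_{c_2})$. Then $c_1\ge c_2$ at some maximum point of $u/v$.
\end{lem}

\begin{proof}
By homogeneity we may assume $\max(u/v)=1$. Suppose that $c_1<c_2$ on $\{u=v\}$. The function $v^m-|u|^\al u$ is non-negative and vanishes only on this set, where $c_2v^m-c_1|u|^\al u>0$. By compactness, for large $\mu>0$,
\[
(c_1+\mu)|u|^\al u<(c_2+\mu)v^m\quad\text{on }\Oms .
\]
This inequality persists when $u$ is replaced by $su$ with $s>1$ close to $1$. Then $su$ is a subsolution and $v$ a supersolution of the Neumann problem for $\LL w-\mu|w|^\al w=-(c_2+\mu)v^m$. By (K1), $su\le v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Call $(u,\phi)$ a \emph{bad pair} for $c$ if both functions solve \eqref{eig} with $\lambda=\lams(c)$, $\phi>0$, $u/\phi$ is not constant, and either $u>0$ (first type), or $F$ is odd in $X$ and $u$ changes sign (second type). By (K3), it is enough to cover the set of those $c$ which have a bad pair. We treat each type separately.

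Let $(u_0,\phi_0)$ be a bad pair. The sets where $u_0/\phi_0$ attains its maximum and its minimum are compact and disjoint. Choose a polynomial $h$ with $h>1$ on the first and $h<-1$ on the second. There are neighborhoods $\mathcal U$ of $u_0$ and $\mathcal V$ of $\phi_0$ in $C(\Oms)$ such that $h$ has the same property for $u/\phi$, for all $(u,\phi)\in\mathcal U\times\mathcal V$. Since $C(\Oms)^2$ is separable, countably many such products cover all the bad pairs of the given type. So it suffices to show that the set $E$ of those $c$ having a bad pair of this type in one product $\mathcal U\times\mathcal V$ lies in a Lipschitz hypersurface in the direction $h$.

Let $c_1,c_2\in E$ have pairs $(u_i,\phi_i)$, and put $f_i=c_i+\lams(c_i)$. Lemma \ref{local}, applied to $u_1/\phi_2$, gives a point $x_+$ with $h(x_+)>1$ and $f_1(x_+)\ge f_2(x_+)$. Applied to $\phi_2/u_1$ for the first type, or to $-u_2/\phi_1$ for the second, it gives a point $x_-$ with $h(x_-)<-1$ and $f_1(x_-)\le f_2(x_-)$. Therefore
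\[
(c_1-c_2)(x_+)\ge(c_1-c_2)(x_-).
\]
Fix a closed hyperplane $Y$ not containing $h$, and write $c_i=r_i+t_ih$ with $r_i\in Y$. Then
\[
(t_1-t_2)\big(h(x_+)-h(x_-)\big)\ge-2|r_1-r_2|_\infty ,
\]
so that $t_1-t_2\ge-|r_1-r_2|_\infty$. Exchanging the indices, we get $|t_1-t_2|\le|r_1-r_2|_\infty$. Thus $E$ is the graph of a Lipschitz function on a subset of $Y$, and this function has a Lipschitz extension to $Y$.
\end{proof}

\begin{cor}
For $0\le k\le\infty$, $\lams(c)$ is simple for a residual set of $c\in C^k(\Oms)$. Moreover, for every $c\in C(\Oms)$, $\lams(c+\sum t_jh_j)$ is almost surely simple if the $t_j$ are independent random variables without atoms and $\sum|t_j|\,|h_j|_\infty<\infty$.
\end{cor}

\begin{proof}
Each $\Sigma_j$ is closed and meets each line parallel to $h_j$ once. Hence it is nowhere dense in $C^k(\Oms)$, and it has probability zero by Fubini's theorem.
\end{proof}

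\section{Principal eigenvalues which are not simple}

From now on $N\ge2$.

\subsection{Operators which are not in divergence form}

We consider three kinds of operators:
\begin{itemize}
\item[(a)] $|p|^\al M(X)$ with $\al\ne0$;
\item[(b)] $F_{\al,q}$ with $\al\ne q-2$;
\item[(c)] $\tr(\sA(p)X)$, where $\sA$ is symmetric, of class $C^2$ on $\R^N\setminus\{0\}$, and is not the symmetric part of $D\ba$ for any vector field $\ba\in C^1(\R^N\setminus\{0\})$.
\end{itemize}
The last condition says that the operator cannot be written as $\dv\ba(Du)$.

\begin{thm}\label{nonsimple}
Suppose that $F(x_0,\cdot,\cdot)$ is of type (a), (b) or (c) for some $x_0\in\Om$. Let $b$ be continuous and $J\ge2$. There are $c\in C_c^\infty(\Om)$, distinct points $x_1,\dots,x_J\in\Om$ and $t_0>0$ such that $\lams(c)=0$ and, for every $t\in[-t_0,t_0]^J$, there is a positive eigenfunction $\phi$ with
\[
\phi(x_i)=e^{t_i},\qquad i=1,\dots,J.
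\]
In particular $\lams(c)$ is not simple. One can take $c$ arbitrarily close to $0$ in $C^\infty$.
\end{thm}

The proof goes through a periodic problem. We say that \emph{condition} (C) holds at $x_0$ if there are a tame $\chi\in C^\infty(\R^N)$ supported in $\overline B_{1/4}$, and a smooth function $\psi(e,y)$ on $S^{N-1}\times\R^N/\Z^N$, such that
\begin{equation}\label{cell}
F(x_0,e,D^2_y\psi(e,y))<g(y)\qquad\text{for all }e,\,y,
\end{equation}
where $g$ is the $\Z^N$-periodic extension of the continuous function $F(x_0,D\chi,D^2\chi)$. By (F3), condition (C) then holds at all nearby points.

\begin{lem}\label{celllem}
Condition (C) holds at $x_0$ if $F(x_0,\cdot,\cdot)$ is of type (a), (b) or (c).
\end{lem}

\begin{lem}\label{trap}
Assume (C) at $x_0\in\Om$, and let $\sigma\in\{0,1\}$. For each large integer $n$, with $B=B_{1/n}(x_0)$, there are $f\in C_c^\infty(B)$, $t_0>0$ and continuous functions $\uw_t\le\ow_t$ on $\Oms$, $|t|\le t_0$, such that:
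\begin{itemize}
\item[(i)] $\uw_t(x_0)=\ow_t(x_0)=t$;
\item[(ii)] outside $B$, $\uw_t=0$ and $\ow_t$ is a positive constant depending only on $n$;
\item[(iii)] $\uw_t$ is tame and $G_\sigma[\uw_t]\ge f$;
\item[(iv)] off $\partial B$, $\ow_t$ is tame and $G_\sigma[\ow_t]\le f$, while no $C^2$ function touches $\ow_t$ from below on $\partial B$.
\end{itemize}
Moreover $f\to0$ in $C^\infty$ as $n\to\infty$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{nonsimple}]
Choose distinct points $x_1,\dots,x_J$ near $x_0$ at which (C) holds. Apply Lemma \ref{trap} at each of them, with $\sigma=1$ and the same large $n$, so that the closed balls are disjoint and contained in $\Om$. Let $-c$ be the sum of the resulting functions $f$. Define $\uw$ and $\ow$ as $\uw_{t_i}$ and $\ow_{t_i}$ in the $i$-th ball, and as the constants of (ii) elsewhere. Then $e^{\uw}\le e^{\ow}$ are a subsolution and a supersolution of $(P_c)$, and both equal $e^{t_i}$ at $x_i$. Lemma \ref{between} concludes the proof.
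\end{proof}

\begin{proof}[Proof of Lemma \ref{celllem}]
Let $\chi_0(y)=\vartheta(8|y|-1)-1$. Its radial derivative $\beta(r)$ is positive for $\frac18<r<\frac14$ and zero otherwise. Put $r=|y|$, $\hat y=y/r$ and $\Pi=I-\hat y\otimes\hat y$. For $\chi=\pm\chi_0$ and $S=\pm\beta^m$,
\begin{equation}\label{radial}
|D\chi|^\al D^2\chi=\frac{S'}{m}\,\hat y\otimes\hat y+\frac Sr\,\Pi .
\end{equation}

\emph{Type (a).} Choose the sign so that $\al S\ge0$. Let $\psi_0(y)=-\frac1m\int_{|y|}^\infty S$, extended periodically. By \eqref{radial},
\[
|D\chi|^\al D^2\chi-D^2\psi_0=\frac{\al S}{mr}\,\Pi\ge0 .
\]
Hence $M(D^2\psi_0)\le g$. Since $N\geq2$, the inequality is strict on $\mathcal O=\{\frac18<|y|<\frac14\}+\Z^N$. Take $|y_0|=\frac3{16}$ and
\[
\zeta(y)=-\sum_{z\in\Z^N}e^{-K|y-y_0-z|^2}.
\]
The value of $\MM$ on the Hessian of each term is at most $(2NAK-4aK^2|y-y_0-z|^2)e^{-K|y-y_0-z|^2}$. Outside $\mathcal O$ we have $|y-y_0-z|\ge\frac1{16}$ for all $z$, so $\MM(D^2\zeta)<0$ there if $K$ is large. On the torus, $\{\MM(D^2\zeta)\ge0\}$ is therefore a compact subset of $\mathcal O$. By \eqref{pucci}, $\psi=\psi_0+\delta\zeta$ satisfies \eqref{cell} for small $\delta>0$.

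\emph{Types (b) and (c).} Now the operator is $\tr(\sA(p)X)$, where $\sA$ is even and homogeneous of degree $\al$. For tame $\chi\in C_c^\infty(\R^N)$ put
\[
\mathcal E(\chi)=\int\tr(\sA(D\chi)D^2\chi)\,dy .
\]
It suffices to find $\chi$ with $\mathcal E(\chi)\ne0$. Indeed, after a dilation and a change of sign, $\chi$ is supported in $\overline B_{1/4}$ and $g$ has positive mean. So there is a trigonometric polynomial $g_1<g$ with mean zero. We solve $\tr(\sA(e)D_y^2\psi)=g_1$ mode by mode, and approximate the finitely many Fourier coefficients of $\psi$ by smooth functions of $e$. This gives \eqref{cell}.

From \eqref{radial} and an integration by parts,
\begin{equation}\label{Eradial}
\mathcal E(\chi_0)=\int_0^\infty\beta^mr^{N-2}dr\int_{S^{N-1}}\Big(\tr\sA(e)-\Big(1+\frac{N-1}m\Big)\langle\sA(e)e,e\rangle\Big)de .
\end{equation}
For type (b) the last integrand is $(N-1)(1-\frac{q-1}m)\ne0$, and we are done.

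For type (c), suppose that $\mathcal E\equiv0$. Any pair $(p,X)$ with $p\ne0$ is the value of $(D\chi,D^2\chi)$ at some point for some admissible $\chi$: take a multiple of $\chi_0$ and add a localized $C^1$-small perturbation. Perturbations which are small in $C^1$ and supported near that point preserve tameness. The vanishing of the first variation of $\mathcal E$ then gives, with summation over repeated indices,
\[
\partial_k\partial_l\sA_{ij}(p)\,(X_{ik}X_{jl}-X_{ij}X_{kl})=0 .
\]
Taking $X=\xi\otimes\xi+\eta\otimes\eta$, we find that
\[
R(\xi,\eta):=\partial_\eta^2\langle\sA\xi,\xi\rangle+\partial_\xi^2\langle\sA\eta,\eta\rangle-2\partial_\xi\partial_\eta\langle\sA\xi,\eta\rangle
\]
vanishes on $\R^N\setminus\{0\}$ for all $\xi,\eta\in\R^N$.

Since $\sA\in L^1_{\rm loc}(\R^N)$, $R(\xi,\eta)$ is a distribution on $\R^N$, supported at $0$ and homogeneous of degree $\al-2>-3$. It is therefore zero, except possibly when $N=2$ and $\al=0$. In that case $R(e_1,e_2)=c_*\delta_0$. Testing with a radial function gives $c_*=\int_{S^1}(\tr\sA(e)-2\langle\sA(e)e,e\rangle)\,de$, which is zero by \eqref{Eradial}.

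Thus $R\equiv0$ on $\R^N$. After polarization these are Saint-Venant's compatibility conditions. By Poincar\'e's lemma applied twice (see \cite{ACGK}), $\sA$ is the symmetric part of $D\ba$ for a vector distribution $\ba$ on $\R^N$. The second derivatives of $\ba$ are combinations of first derivatives of $\sA$, so $\ba\in C^1(\R^N\setminus\{0\})$. This contradicts (c).
\end{proof}

\begin{proof}[Proof of Lemma \ref{trap}]
Let $x_0=0$ and write $G=G_\sigma$. By \eqref{cell} there are $\gamma>0$ and a smooth periodic $g_0$ with
\begin{equation}\label{gap}
F(0,e,D^2_y\psi(e,y))+\gamma\le g_0(y)\le g(y).
\end{equation}
Define
\[
\kappa(t)=1-2\cos2\pi t,\qquad W(t)=\exp\Big(-\int_0^t\kappa\Big),\qquad V(t)=\int_t^\infty W .
\]
Then $V$ and $W$ are comparable to $e^{-t}$, $V'=-W$ and $V''=\kappa W$. Since $\kappa<0$ where $\dist(t,\Z)<\frac16$, there are $\delta>0$ and a smooth $1$-periodic $\eta\ge0$, vanishing where $\dist(t,\Z)\le\frac18$, such that
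\begin{equation}\label{eta}
A\kappa^+-a\kappa^--\gamma\eta\le-2\delta .
\end{equation}
Put $\tau=1/|x|$, $e=x/|x|$ and $s=\tau^2W(\tau)$. In the shell $S_k=\{k\le\tau\le k+1\}$, for large integers $k$, we set
\begin{align*}
v(x)&=V(\tau)+k^{-4}s\,\eta(\tau)\,\psi(e,k^3x),\\
u(x)&=\sum_{z\in S_k\cap k^{-3}\Z^N}k^{-3}\mu_z\,\chi(k^3(x-z)),\qquad \mu_z=s(z)\Big(\frac{\eta(\tau(z))}k\Big)^{1/m},\\
f_0(x)&=s^m\tau^2\big(\eta(\tau)g_0(k^3x)-\delta\big).
\end{align*}
The terms of $u$ have disjoint supports. On a cube of side $k^{-3}$ which meets $S_k$, $\tau$ varies by $O(1/k)$ and $s$ by a factor $1+O(1/k)$. In particular,
\begin{equation}\label{ring}
u=0,\quad v=V(\tau),\quad f_0<0\qquad\text{where }\dist(\tau,\Z)\le\tfrac19 .
\end{equation}
So the definitions in adjacent shells match smoothly. Every derivative of $u$, $v$ and $f_0$ is bounded in $S_k$ by a power of $k$ times $e^{-\min\{1,m\}k}$. Hence the three functions extend smoothly by $0$ at the origin. Also, $v=V(\tau)(1+O(k^{-2}))$ and $|u|\le CV(\tau)/k$, so $u\le v$ near the origin.

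\emph{Step 1: the inequality for $v$.} We have $D\tau=-\tau^2e$ and $D^2\tau=O(\tau^3)$. In $S_k$, each derivative falling on $s$, $\eta(\tau)$ or $e$ costs a factor $O(k^2)$, while one falling on $y=k^3x$ gives a factor $k^3$. Therefore
\[
Dv=s\big(e+O(1/k)\big),\qquad D^2v=sk^2\big(\kappa(\tau)\,e\otimes e+\eta(\tau)D_y^2\psi+O(1/k)\big).
\]
The terms with $b$ and $\sigma$ contribute $O(s^m)$ to $G[v]$. By (F1), the continuity of $F$, \eqref{pucci}, \eqref{gap} and \eqref{eta}, uniformly in $S_k$ as $k\to\infty$,
\begin{align*}
G[v]&=s^mk^2\big(F(0,e,\kappa\,e\otimes e+\eta D_y^2\psi)+o(1)\big)\\
&\le s^mk^2\big(\eta(g_0-\gamma)+A\kappa^+-a\kappa^-+o(1)\big)
\le s^mk^2\big(\eta g_0-2\delta+o(1)\big).
\end{align*}

\emph{Step 2: the inequality for $u$.} On the cube of side $k^{-3}$ centered at $z$, we have $Du=\mu_zD\chi$ and $D^2u=k^3\mu_zD^2\chi$. Moreover $k^3\mu_z^m=k^2s(z)^m\eta(\tau(z))$. Since $|D\chi|^\al\|D^2\chi\|$ is bounded, (F1) and (F3) give
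\[
G[u]=s^mk^2\big(\eta(\tau)g(k^3x)+o(1)\big)\ge s^mk^2\big(\eta g_0+o(1)\big).
\]
The formulas of both steps also show that $|Du|^\al\|D^2u\|$ and $|Dv|^\al\|D^2v\|$ are $O(s^mk^2)$, so that $u$ and $v$ are tame near the origin. For large $n$ we conclude that
\begin{equation}\label{strict}
G[v]<f_0<G[u]\qquad\text{for }0<|x|\le1/n .
\end{equation}
All three functions in \eqref{strict} vanish at the origin.

\emph{Step 3: cutting off.} In $B=\{\tau>n\}\cup\{0\}$ put
\[
f=\vartheta\big(30(\tau-n)-1\big)f_0,\qquad \omega=\vartheta\big(30(\tau-n)-2\big),
\]
\[
\uw_t=u+t\omega,\qquad \ow_t=v+t\omega .
\]
Outside $B$ put $f=0$, $\uw_t=0$ and $\ow_t=V(n)$. Properties (i) and (ii) are clear, and $f\to0$ in $C^\infty$ as $n\to\infty$.

By \eqref{ring} and \eqref{strict}, $G[v]\le f\le G[u]$ in $B$. Outside the compact ring $\{n+\frac1{15}\le\tau\le n+\frac1{10}\}$, $\omega$ is locally constant, so these inequalities pass to $\ow_t$ and $\uw_t$. On the ring, $u=0$, $Dv\ne0$ and $G[v]<f<0$. Since $\omega$ is tame, $G[t\omega]=O(|t|^m)$. Hence $G[\ow_t]<f<G[\uw_t]$ on the ring for small $|t|$. Finally, on $\partial B$ the radial derivative of $\ow_t$ is positive from the inside and zero from the outside. So $\ow_t$ cannot be touched from below there.
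\end{proof}

\subsection{The $q$-Laplacian with a drift}

In this subsection $F=F_{q-2,q}$ and $\al=q-2\ne0$. With $\ba(p)=|p|^\al p$,
\[
G[w]:=G_1[w]=\dv\ba(Dw)+b\cdot\ba(Dw)+m|Dw|^q .
\]

\begin{thm}\label{drift}
If $b$ is smooth in $\Om$ and is not a gradient in $\Om$, then $\lams(c)$ is not simple for some $c\in C_c^\infty(\Om)$.
\end{thm}

Here $\mathcal E\equiv0$, and we use a different mechanism. We choose $u$ so that the linearization of $G$ at $u$ conducts well along a spiral which winds infinitely often along a closed curve, and badly across it. The circulation of $b$ then accumulates along the spiral.

\begin{lem}\label{spiral}
Let $\Gamma\subset\Om$ be a smooth simple closed curve with $\oint_\Gamma b\ne0$. There are a tame $u\in C_c^\infty(\Om)$, supported in an arbitrarily thin tube around $\Gamma$, a smaller closed tube $T'$ around $\Gamma$, and $h\in C^2(T')$, such that $G[u]$ is smooth, $h=0$ on $\Gamma$, $h>0$ on $T'\setminus\Gamma$, the functions $u\pm h$ are tame, and
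\[
G[u+h]\le G[u]\le G[u-h]\quad\text{in }T'.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{drift}]
Since $b$ is not a gradient, it has non-zero circulation along some smooth simple closed curve $\Gamma_1\subset\Om$. The same is then true for a nearby disjoint copy $\Gamma_2$. Lemma \ref{spiral} gives $u_i,T'_i,h_i$ for $i=1,2$, in disjoint tubes. Put $u=u_1+u_2$ and $c=-G[u]$, so that $e^u$ solves $(P_c)$. Take $t>0$ smaller than the minimum of $h_i$ on $\partial T_i'$ for $i=1,2$, and define
\[
\uw=\begin{cases}u+(t-h_1)^+&\text{in }T_1',\\ u&\text{elsewhere},\end{cases}
\qquad
\ow=\begin{cases}u+\min\{t,h_2\}&\text{in }T_2',\\ u+t&\text{elsewhere}.\end{cases}
\]
Then $e^{\uw}\le e^{\ow}$ are a subsolution and a supersolution of $(P_c)$. By Lemma \ref{between}, $\lams(c)=0$, and there is a positive eigenfunction equal to $e^{u+t}$ on $\Gamma_1$ and to $e^u$ on $\Gamma_2$. It is not a multiple of $e^u$.
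\end{proof}

\begin{proof}[Proof of Lemma \ref{spiral}]
\emph{Step 1: coordinates.} Take tubular coordinates $(\theta,z)\in\R/\Z\times\R^{N-1}$ near $\Gamma=\{z=0\}$, oriented so that $\gamma=\oint_\Gamma b>0$. The field $b-\gamma D\theta$ has zero circulation along $\Gamma$. Hence there is a smooth function $V_0$ with
\[
b=\gamma D\theta+DV_0+O(|z|).
\]
For an integer $n\ge\max\{2,\gamma\}$ and a number $\tau_0\ge n$, to be chosen large in this order, put
\[
\ep=\gamma/n,\qquad\tau=1/|z|,\qquad\omega=z/|z|,\qquad\xi=\tau-n\theta\in\R/\Z,
\]
and let $T=\{\tau_0<\tau<\infty\}$. In Steps 1--3, the constants $C$ and those implied by $\asymp$ do not depend on $n$ or $\tau_0$. In $T$,
\[
dx\asymp\tau^{-N}d\tau\,d\theta\,d\omega,\qquad |s_1D\theta+s_2D\xi|\asymp|s_1|+\tau^2|s_2|\quad(s_1,s_2\in\R).
\]
The vector field $Z=\partial_\tau+n^{-1}\partial_\theta$ is bounded, preserves $d\tau\,d\theta\,d\omega$, and satisfies $Z\xi=0$. If $\ell\ge0$ is a smooth $1$-periodic function with mean $1$, then $\Theta_\ell=\tau+\int_0^\xi(\ell-1)$ is single-valued, and
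\[
|\Theta_\ell-\tau|\le1,\qquad Z\Theta_\ell=1,\qquad D\Theta_\ell=nD\theta+\ell(\xi)D\xi .
\]

\emph{Step 2: the function $u$ in $T$.} Let $I_1=[0.1,0.2]$, $I_0=[0.3,0.4]$ and $I=[0.1,0.4]$. Choose a smooth $1$-periodic $U\ge0$ with $U'\le0$ on $[0,\frac12]$, $U'<0$ on $I_1$, and $U=0$ on $I_0$. Choose $\ell$ as above, supported in $[0,\frac12]$ modulo $1$ and positive on $I$. Fix $L\ge5/|\al|$ and set
\[
u=P(\Theta_\ell,\xi),\qquad P(t,\xi)=e^{-\sqrt t}\big(t^{-L}+U(\xi)\big).
\]
Then $Zu=P_t<0$ and $Du=nP_tD\theta+(\ell P_t+P_\xi)D\xi$. There is no cancellation in the bracket, because $P_\xi\le0$ wherever $\ell>0$. Therefore
\begin{equation}\label{rho}
|Du|\asymp\varrho:=e^{-\sqrt\tau}\Big(\tau^{-1/2}(\tau^{-L}+U)(n+\tau^2\ell)+\tau^2|U'|\Big).
\end{equation}
In particular,
\begin{equation}\label{poly}
|Du|\ge C^{-1}\tau^{-L-1/2}e^{-\sqrt\tau},\qquad|D^ju|\le C_j\tau^{2j}e^{-\sqrt\tau},\qquad|Z\log\varrho|\le C\tau^{-1/2}.
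\end{equation}
For $\xi\in I$, the quantity $e^{\sqrt\tau}\varrho$ lies between $\tau^{3/2-L}$ and $\tau^2$, up to constants. It has the first order of magnitude on $I_0$ and the second on $I_1$. Let $(I_-,I_+)=(I_0,I_1)$ if $\al>0$, and $(I_-,I_+)=(I_1,I_0)$ if $\al<0$. If $\varrho_-(\tau)$ denotes the order of magnitude of $\varrho$ on $I_-$, then
\begin{equation}\label{contrast}
\varrho^\al\asymp\varrho_-^\al\ \text{ on }I_-,\qquad \varrho_-^\al\le C\varrho^\al\ \text{ on }I,\qquad \tau^5\varrho_-^\al\le C\varrho^\al\ \text{ on }I_+ .
\end{equation}

\emph{Step 3: coercivity.} The linearization of $G$ at $u$ is
\[
\mathcal Kh=\dv(\sB Dh)+(b+qDu)\cdot\sB Dh,\qquad \sB=D\ba(Du),
\]
and the eigenvalues of the symmetric matrix $\sB$ are $|Du|^\al$ and $m|Du|^\al$. Choose $\ell_-$ as in Step 1, supported in $I_-$ modulo $1$, and put
\[
V=V_0+\ep\,\Theta_{\ell_-},\qquad Q=b+qDu-DV,\qquad d\nu=e^V|Du|^\al dx .
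\]
Since $DV=DV_0+\gamma D\theta+\ep\ell_-D\xi$, we have
\begin{equation}\label{Q}
|Q|\le C\tau^{-1}+C\ep\tau^2\,1_{\{\xi\in I_-\}} .
\end{equation}
For $\varphi\in C_c^\infty(T)$,
\[
-\int e^V\varphi\,\mathcal Kh\,dx=\mathcal B(h,\varphi):=\int e^V\big(\sB Dh\cdot D\varphi-\varphi\,Q\cdot\sB Dh\big)dx .
\]

We need two inequalities. First, $d\nu\asymp w\,d\tau\,d\theta\,d\omega$ with $w=e^{\ep\tau}\varrho^\al\tau^{-N}$. By \eqref{poly}, $Zw\ge\ep w/2$ if $\tau_0$ is large, depending on $n$. Integrating $Z(w\varphi^2)$ and using the Cauchy--Schwarz inequality, we get
\begin{equation}\label{hardy}
\int\varphi^2d\nu\le C\ep^{-2}\int|D\varphi|^2d\nu .
\end{equation}
Second, fix $\theta$ and $\omega$, and consider an interval of values of $\tau$ on which $\xi$ runs once through $I$. On it, with $\varphi$ extended by zero outside $T$,
\[
\int_{\{\xi\in I_-\}}\varphi^2d\tau\le C\int_{\{\xi\in I_+\}}\varphi^2d\tau+C\int_{\{\xi\in I\}}|\partial_\tau\varphi|^2d\tau,
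\]
and $|\partial_\tau\varphi|\le C\tau^{-2}|D\varphi|$. We multiply by $\tau^{4-N}e^{\ep\tau}\varrho_-^\al$, which is comparable to a constant on the interval, and use \eqref{contrast}. Summing over the intervals and integrating in $\theta$ and $\omega$, we get
\begin{equation}\label{poinc}
\int_{\{\xi\in I_-\}}\tau^4\varphi^2d\nu\le\frac C{\tau_0}\int\varphi^2d\nu+C\int|D\varphi|^2d\nu .
\end{equation}
By \eqref{Q}, \eqref{hardy} and \eqref{poinc},
\[
\int|Q|^2\varphi^2d\nu\le C\big(\ep^2+\tau_0^{-1}+\ep^{-2}\tau_0^{-2}\big)\int|D\varphi|^2d\nu .
\]
We now fix $n$, and then $\tau_0$, so large that $\mathcal B$ is bounded and coercive on the completion $H$ of $C_c^\infty(T)$ in the norm $\|D\varphi\|_{L^2(\nu)}$. The number $\tau_0$ may be taken as large as we wish.

\emph{Step 4: the function $h$.} Let $\rho=e^{-2\ep\tau/3}$. Since $V=\ep\tau+O(1)$, \eqref{poly} shows that $\int e^V\rho^2|Du|^{-\al}dx<\infty$. By \eqref{hardy} and the Lax--Milgram theorem, there is $h\in H$ with $\mathcal Kh=-\rho$ in $T$, and $h$ is smooth in $T$. Testing with $h^-$ gives $h\ge0$. Then $h>0$ in $T$, because $\mathcal Kh\ge0$ at an interior zero.

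By \eqref{hardy}, $h\in L^2(\nu)$. So the $L^2(dx)$ norm of $h$ on $\{k\le\tau\le k+2\}\cap T$ is at most $e^{-\ep k/2+O(\sqrt k)}$. By \eqref{poly}, the operator $|Du|^{-\al}\mathcal K$ is uniformly elliptic, and its coefficients and their first derivatives are bounded by powers of $\tau$. The interior $L^2$--$L^\infty$ and Schauder estimates, on balls whose radius is a fixed negative power of $\tau$, give
\[
|h|+|Dh|+\|D^2h\|\le Ce^{-2\ep\tau/5}\qquad\text{for }\tau\ge\tau_0+2 .
\]
Thus $h$ extends by $0$ to a $C^2$ function on $T'=\{\tau\ge\tau_0+2\}\cup\Gamma$. For small $\delta>0$ we have $\delta|Dh|\le|Du|/2$ in $T'$. By \eqref{poly}, $u\pm\delta h$ are tame in $T'$, and Taylor's formula gives
\[
\big|G[u\pm\delta h]-G[u]\pm\delta\rho\big|\le\delta^2e^{-4\ep\tau/5+O(\sqrt\tau)}\le C\delta^2\rho .
\]
So $\delta h$ has the required properties when $\delta$ is small.

\emph{Step 5: extension of $u$.} By \eqref{poly}, $u$ and $G[u]$ extend smoothly by $0$ on $\Gamma$. Subtract a constant so that $u\le-1$ in $T$. Let $u_*=-\vartheta((\tau-\tau_0)/3)$ and $\zeta=\vartheta(\tau-\tau_0-1)$. Replace $u$ by $\tilde u=\zeta u+(1-\zeta)u_*$ in $T$, and by $0$ outside $T\cup\Gamma$. This leaves $u$ unchanged in $T'$. In $T$,
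\[
Z\tilde u=\zeta Zu+(1-\zeta)Zu_*+(u-u_*)Z\zeta<0,
\]
so $\tilde u$ has no critical points in $T$. Near $\{\tau=\tau_0\}$ it equals $u_*$, and $G[u_*]$ is smooth because the positive powers of $\vartheta'$ are smooth. Hence $\tilde u$ is tame and $G[\tilde u]\in C_c^\infty(\Om)$.
\end{proof}

\subsection{The model operators}

\begin{thm}\label{class}
Let $N\ge2$ and $b\in C^\infty(\Oms)$.
\begin{itemize}
\item[(i)] For $F=|p|^\al M(X)$, $\lams(c)$ is simple for every $c\in C(\Oms)$ if and only if $\al=0$.
\item[(ii)] For $F=F_{\al,q}$, $\lams(c)$ is simple for every $c\in C(\Oms)$ if and only if $\al=q-2$ and either $q=2$ or $b$ is a gradient in $\Om$.
\end{itemize}
In all the other cases simplicity fails for some $c\in C_c^\infty(\Om)$.
\end{thm}

\begin{proof}
The negative assertions follow from Theorems \ref{nonsimple} and \ref{drift}. The positive ones are known, once the notions of solution are matched.

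If $F=M(X)$, which includes $F_{0,2}$, our solutions are viscosity solutions in the usual sense, by Remark \ref{usual} below. (At the boundary, a test function with zero gradient satisfies the Neumann condition.) The operator $M(X)+b\cdot p+(c+\lams)u$ is uniformly elliptic and positively homogeneous, with $b$ Lipschitz. For such operators a subsolution of the Neumann problem which is positive somewhere is proportional to any bounded positive supersolution \cite[Theorem 4.4]{P2}.

Let now $\al=q-2$ and $b=DV$. Given a positive eigenfunction $\phi$, let $\tilde\phi$ be the weak solution, obtained by minimization, of the Neumann problem for
\[
e^{-V}\dv(e^V\ba(D\tilde\phi))-|\tilde\phi|^\al\tilde\phi=-(c+\lams+1)\phi^m .
\]
It belongs to $C^1(\Oms)$ \cite{L}. It is a solution in the sense of Definition \ref{visc}, by the usual argument of testing with the positive or negative part of its difference from a slightly shifted test function. By (K1), $\tilde\phi=\phi$. So all positive eigenfunctions are weak solutions. Given two of them, we test their equations with $\phi_1$ and $\phi_1^q/\phi_2^{q-1}$ respectively, and obtain
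\[
\int_\Om e^V\Big(|D\phi_1|^q-\ba(D\phi_2)\cdot D\big(\phi_1^q/\phi_2^{q-1}\big)\Big)dx=0 .
\]
By Picone's identity \cite{AH}, the integrand is non-negative and vanishes only where $D(\phi_1/\phi_2)=0$. Hence $\phi_1/\phi_2$ is constant.
\end{proof}

\section{A non-uniqueness result for the Dirichlet problem}

\begin{thm}\label{dirichlet}
Let $N\ge2$, and let $F=F(p,X)$ be of type (a), (b) or (c). In every bounded $C^2$ domain $\Om$ there is $f\in C_c^\infty(\Om)$ such that
\begin{equation}\label{dir}
F(Dw,D^2w)=f\quad\text{in }\Om,\qquad w=0\quad\text{on }\partial\Om,
\end{equation}
has a continuum of solutions in $C(\Oms)$. This applies to $|Dw|^\al\Delta w$ for every $\al\ne0$, and to the normalized $q$-Laplacian for every $q\ne2$.
\end{thm}

\begin{proof}
We use three known facts. For $g\in C(\Oms)$, the equation $F(Dw,D^2w)-|w|^\al w=g$ has a solution vanishing on $\partial\Om$ \cite[Proposition 1]{BD2}. A subsolution of this equation lies below a supersolution if it does so on $\partial\Om$ \cite[Theorem 4.1]{P1}. Solutions of \eqref{dir} satisfy a H\"older estimate on $\Oms$ which depends on the right-hand side only through its supremum norm \cite[Theorem 4]{BD2}.

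Take $x_0\in\Om$, and let $f$, $\uw_t$, $\ow_t$ be given by Lemmas \ref{celllem} and \ref{trap} with $b=0$ and $\sigma=0$. Then $\uw_t=0<\ow_t$ on $\partial\Om$. Put $w_0=\uw_t$, and let $w_{j+1}$ vanish on $\partial\Om$ and solve
\[
F(Dw_{j+1},D^2w_{j+1})-|w_{j+1}|^\al w_{j+1}=f-|w_j|^\al w_j .
\]
By comparison, $w_j\le w_{j+1}\le\ow_t$. By the H\"older estimate the sequence converges uniformly. As in Lemma \ref{between}, the limit $w$ solves \eqref{dir}. It satisfies $w(x_0)=t$, and $t\in[-t_0,t_0]$ is arbitrary.
\end{proof}

\begin{rem}\label{usual}
For $\al\ge0$, solutions in the sense of Definition \ref{visc} are also solutions in the usual sense, in which $F$ is replaced at $p=0$ by its semicontinuous envelopes (compare \cite{DFQ}). In particular, Theorem \ref{dirichlet} holds for the usual notion of solution of the normalized $q$-Laplace equation.

To see this, let $u$ be a subsolution of $\LL u=g$. Let $u-\varphi$ have a strict local maximum at $x_0\in\Om$, with $D\varphi(x_0)=0$. We may assume that $\varphi$ is quadratic with invertible Hessian $X$. For small $p$, let $x_p$ maximize $u-\varphi-p\cdot x$ on a fixed small ball around $x_0$, so that $x_p\to x_0$ as $p\to0$. If $D\varphi(x_p)+p\ne0$ along a sequence $p\to0$, we pass to the limit in (i) and get $F^*(x_0,0,X)\ge g(x_0)$. Otherwise $x_p=x_0-X^{-1}p$ for all small $p$, and then
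\[
u(x)\le u(z)+\tfrac12\langle X(x-z),x-z\rangle
\]
for all $x,z$ near $x_0$. Thus $u$ is constant near $x_0$ and $X\ge0$. By (ii), $g(x_0)\le0\le F^*(x_0,0,X)$. Supersolutions are treated in the same way.
\end{rem}

\end{document}
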